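# Max-linear structural equation models with any number of hidden nodes: minimal representations and their identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** When some nodes of a recursive max-linear model are hidden, the observed variables need not follow such a model. Krali, Davison and Klüppelberg characterised the case in which they do. We treat the general case. For arbitrary edge weights, and without tail assumptions, we determine the least number of hidden nodes needed to reproduce the observed law. For almost all edge weights this law identifies a reduced graph, including its edges into and between hidden nodes, that has both the fewest nodes and the fewest edges among all representations. We then determine exactly which margins are needed: in dimension $d>k\ge2$, two different laws with at most $h$ and at most $h'\ge h$ hidden nodes can share their $k$-variate margins if and only if $h\ge 2^k-k-1$ and $h'\ge 2^k-1$. For almost all weights trivariate margins suffice, however many nodes are hidden. We also give a criterion based on two matrices of pairwise tail moments, and an estimator with exponentially small error probability.

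**Keywords:** Bayesian network; exponent measure; hidden confounder; identifiability; recursive max-linear model; structure learning.

## 1. Introduction and motivation

Recursive max-linear models (RMLMs), introduced by Gissibl and Klüppelberg (2018), describe how large shocks spread through a directed acyclic graph (DAG) $\mathcal D=(V,E)$. They are given by
$$
X_i=\bigvee_{k\in \mathrm{pa}(i)}c_{ik}X_k\vee Z_i,\qquad i\in V. \tag{1.1}
$$
The edge weights $c_{ik}$ are positive, and the innovations $Z_i$ are independent and atom-free with support $\mathbb R_+=[0,\infty)$. Any weight on $Z_i$ has been absorbed into its distribution.

Much is known when all nodes are observed. Gissibl, Klüppelberg and Lauritzen (2021) identify the model from ratios of its components, and Klüppelberg and Krali (2021) use scalings of its angular measure. Ancestral relations in heavy-tailed models can also be learnt from pairwise tail coefficients (Gnecco et al., 2021; Bücher and Krali, 2026).

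Less is known about hidden nodes. Asenova and Segers (2022) decide when the parameters remain identifiable if the graph is a known tree of transitive tournaments with a single source. For linear non-Gaussian models, Hoyer et al. (2008) reduce hidden variables to a canonical set of sources, and Dai et al. (2026) characterise distributional equivalence.

### 1.1. Problem statement

Suppose that only the nodes in $O\subseteq V$ are observed, and put $d=|O|$. The closest earlier work is Krali, Davison and Klüppelberg (2023), cited below as KDK. Their main result, Theorem 2.2, gives conditions on the paths of $\mathcal D$ that are necessary and sufficient for $X_O$ to be an RMLM itself. Under regular variation, their Theorem 3.12 gives a criterion for a pair of nodes, and their Appendix A enlarges a model step by step using margins of growing dimension. When the conditions fail, their method retains a subset of $O$.

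We keep all of $O$ and answer three questions.

1. **How many hidden nodes are needed?** Theorem 2.2 characterises representability with at most $h$ hidden nodes, for every $h$. The case $h=0$ is the problem solved by KDK.
2. **Where are they?** For almost all edge weights, Theorem 2.5 recovers from the observed law a sparsest graph that represents it. Nothing about $\mathcal D$ is assumed known.
3. **Which margins carry this information?** Theorem 3.1 gives the exact answer for arbitrary weights, and Theorem 3.3 shows that triples suffice for almost all weights. In particular, pairs always decide whether $X_O$ is an RMLM.

The first answer follows quickly from the max-infinite divisibility of RMLMs, which was used by Engelke, Ivanovs and Strokorb (2022). The second and third are the main contributions.

### 1.2. Terminology

We write $\mathrm{pa}(i)$, $\mathrm{an}(i)$ and $\mathrm{de}(i)$ for the parents, ancestors and descendants of $i$. The sets $\mathrm{An}(i)$ and $\mathrm{De}(i)$ also contain $i$. A *source* has no parents, and a *causal order* lists ancestors before their descendants. Hidden nodes without observed descendants do not affect $X_O$, so we assume throughout that there are none.

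A *representation* of $X_O$ is an RMLM $X'$, on any DAG whose node set contains $O$, such that $X'_O$ and $X_O$ have the same law. It is *exact* if $X'_O=X_O$ almost surely.

Inequalities between vectors are coordinatewise. The *ray* of a non-zero vector $v\ge0$ is $[v]=\{tv:t>0\}$. The *margin* $\mu_I$ of a measure $\mu$ on $\mathbb R_+^O\setminus\{0\}$ is its image under $x\mapsto x_I$, with any mass at the origin discarded.

### 1.3. A motivating example

Let all variables on the right-hand sides below be independent with distribution function $F$. Compare
$$
X_i=(Z_i\vee Z_i')\vee U,\qquad i=1,2,3, \tag{1.2}
$$
with
$$
X'_1=Z_1\vee U_{12}\vee U_{13},\qquad X'_2=Z_2\vee U_{12}\vee U_{23},\qquad X'_3=Z_3\vee U_{13}\vee U_{23}. \tag{1.3}
$$
The first model has one hidden confounder and the second has three. In both, every pair has distribution function $F(x)^2F(y)^2F(x\wedge y)$, so the bivariate margins cannot distinguish them.

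We shall see that the joint laws differ and that neither number of confounders can be lowered. The example is also extremal: if two different laws share their bivariate margins, then both need a hidden node and one of them needs at least three.

### 1.4. Recursive max-linear models

The weight of a path is the product of its edge weights. Let $a_{iu}$ be the largest weight of a path from $u$ to $i$, with $a_{uu}=1$ and with $a_{iu}=0$ if there is no such path. A path attaining $a_{iu}$ is *max-weighted*. Iterating (1.1) gives
$$
X_i=\bigvee_{u\in V}a_{iu}Z_u
$$
(Gissibl and Klüppelberg, 2018, Theorem 2.2). Concatenating paths gives
$$
a_{iw}\ge a_{iu}a_{uw}. \tag{1.4}
$$
When $a_{iw}>0$, equality holds precisely if some max-weighted path from $w$ to $i$ passes through $u$.

We write $a_u=(a_{iu})_{i\in O}$ and define
$$
\mathcal R=\{[a_u]:u\in V\},\qquad h^*=|\mathcal R|-d .
$$
By acyclicity the $d$ *observed rays* $[a_j]$, $j\in O$, are distinct, so $h^*\ge0$.

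### 1.5. Organisation

Section 2 constructs minimal representations, and Section 3 studies their identification from margins. Section 4 specialises to regularly varying innovations, Section 5 treats estimation, and Section 6 concludes. The proofs of the theorems are in Appendices A–C.

## 2. Constructing minimal RMLMs from DAGs with hidden nodes

### 2.1. The number of hidden nodes

Let $\lambda_u$ be the measure on $(0,\infty)$ with $\lambda_u(z,\infty)=-\log \mathbb P(Z_u\le z)$. The *exponent measure* $\mu$ of $X_O$ is the sum over $u\in V$ of the images of $\lambda_u$ under $z\mapsto za_u$.

The next lemma is essentially known. For (i) see Engelke, Ivanovs and Strokorb (2022); part (iii) is a form of the minimum-ratio formula of Gissibl, Klüppelberg and Lauritzen (2021).

**Lemma 2.1.**

(i) *For non-empty $I\subseteq O$, the law of $X_I$ and the margin $\mu_I$ determine each other.*

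(ii) *The support of $\mu$ in $\mathbb R_+^O\setminus\{0\}$ is the union of the rays in $\mathcal R$.*

(iii) *For $i,j\in O$ we have $a_{ij}=\min\{v_i/v_j:[v]\in\mathcal R,\ v_j>0\}$. This number is determined by the law of $(X_i,X_j)$.*

**Theorem 2.2.** *Let $X$ be an RMLM with observed nodes $O$. For each integer $h\ge0$ the following are equivalent:*

(a) *$X_O$ has a representation with at most $h$ hidden nodes;*

(b) *$X_O$ has an exact representation with at most $h$ hidden nodes, all of them sources;*

(c) *$|\mathcal R|\le d+h$.*

*Thus $h^*$ is the least possible number of hidden nodes. Moreover, as their innovations vary, two weighted DAGs generate the same family of observed laws if they have the same set $\mathcal R$, and disjoint families otherwise.*

By (1.4), $[a_u]=[a_j]$ for an observed $j$ exactly when every observed descendant of $u$ can be reached by a max-weighted path through $j$. The case $h=0$ therefore reads as follows.

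**Corollary 2.3.** *The vector $X_O$ has the law of an RMLM on $O$ if and only if, for each hidden node $u$, there is a single $j\in O$ such that every observed descendant of $u$ is reached by a max-weighted path through $j$. The representation can then be chosen exact.*

This is a compact form of Theorem 2.2 of KDK. It also shows that their conditions remain necessary when only equality in law is required.

### 2.2. The hidden graph for generic edge weights

The representation in Theorem 2.2(b) makes every hidden node a source, so it says nothing about the causes of hidden variables. For almost all weights much more can be recovered.

Call the weights *generic* if their logarithms are linearly independent over $\mathbb Q$. On each DAG the non-generic weights form a Lebesgue null set. For generic weights there is a unique max-weighted path $p_{wi}$ from $w$ to each $i\in\mathrm{De}(w)$. Subpaths of max-weighted paths are max-weighted, so the paths $p_{wi}$ with $i\in O\cap \mathrm{De}(w)$ form a tree $T_w$ rooted at $w$.

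**Definition 2.4.** A *junction* of $T_w$ is a node of $T_w$ that is observed or has at least two children in $T_w$. A node $w$ is a *fork* if it is a junction of its own tree $T_w$. The *core* is the weighted DAG on the forks that has an edge $w\to u$, of weight $a_{uw}$, whenever $u$ is the first junction after $w$ on a branch of $T_w$.

All observed nodes are forks. Every junction $u$ of $T_w$ is also a fork, because the part of $T_w$ below $u$ is contained in $T_u$. Hence the core is well defined.

Multiplying hidden variables by positive constants $s_u$ replaces $c_{uw}$ by $s_uc_{uw}/s_w$, where $s_u=1$ for $u\in O$. We call this *rescaling*. It changes neither $X_O$ nor the trees $T_w$.

**Theorem 2.5.** *Suppose that the edge weights are generic, and let the core have $e^*$ edges.*

(i) *The core has $h^*$ hidden nodes and supports an exact representation of $X_O$.*

(ii) *Up to relabelling and rescaling of hidden nodes, the core can be reconstructed from $\mathcal R$, and hence from the law of $X_O$. Two generic weighted DAGs generate the same observed laws if and only if their cores agree in this sense.*

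(iii) *If any representation of $X_O$, generic or not, has $h$ hidden nodes and $e$ edges, then*
$$
e-e^*\ \ge\ h-h^*\ \ge\ 0 .
$$

Reconstruction from the points at which routes separate is familiar in network tomography; see Berkolaiko et al. (2018). There the routes start at known boundary vertices. Here the roots of the trees may themselves be hidden.

**Corollary 2.6.** *Suppose that the weights are generic, any two nodes are joined by at most one directed path, and every hidden node has at least two children. Then $\mathcal D$ is its own core, so it can be reconstructed from the law of $X_O$.*

Indeed, $T_w$ then contains all edges leaving $\mathrm{De}(w)$, and each of its nodes is a junction.

**Example 2.7.** (a) Example 2.5 of KDK has edges $9\to7$, $9\to8$, $7\to4$, $7\to5$, $8\to6$, $6\to1$, $6\to2$ and $6\to3$, with $6$ and $9$ hidden. They extract submodels on two or three nodes. For generic weights, Corollary 2.6 recovers the whole DAG, including the edge $8\to6$.

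(b) Let $u$ be hidden and take the edges $u\to1$, $u\to2$, $3\to u$ and $3\to2$. If $c_{23}<c_{2u}c_{u3}$, the core omits $3\to2$. If $c_{23}>c_{2u}c_{u3}$, the core replaces $3\to u$ by $3\to1$.

(c) Genericity cannot be dropped, even when all paths are unique. Let $O=\{1,2,3,4\}$, and let hidden nodes $u_{12},u_{34},u_{13},u_{24}$ have the children shown by their indices. Add a hidden parent either of $u_{12}$ and $u_{34}$, or of $u_{13}$ and $u_{24}$. If all weights equal one, the two DAGs give the same $X_O$.

## 3. Identification from lower-dimensional margins

Joint distributions are hard to estimate in high dimensions, so methods for extremes usually work with a few variables at a time. Let $\mathcal M(h)$ be the set of laws on $\mathbb R_+^O$ that have a representation with at most $h$ hidden nodes, and put $\mathcal M(\infty)=\bigcup_h\mathcal M(h)$. No restriction is placed on the DAG, the weights or the tails.

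**Theorem 3.1.** *Let $2\le k<d$ and $0\le h\le h'\le\infty$. There exist different laws $P\in\mathcal M(h)$ and $P'\in\mathcal M(h')$ with the same $k$-variate margins if and only if*
$$
h\ge 2^k-k-1\qquad\text{and}\qquad h'\ge 2^k-1 .
$$

**Corollary 3.2.** *Let $2\le k<d$ and $h<\infty$.*

(i) *Every law in $\mathcal M(h)$ is determined within $\mathcal M(\infty)$ by its $k$-variate margins if and only if $h\le 2^k-k-2$.*

(ii) *For laws in $\mathcal M(\infty)$, membership of $\mathcal M(h)$ is determined by the $k$-variate margins if and only if $h\le 2^k-k-2$.*

(iii) *The $k$-variate margins distinguish all laws within $\mathcal M(h)$ if and only if $h\le 2^k-2$.*

| Order $k$ of the margins | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Largest $h$ in (i) and (ii) | 0 | 3 | 10 | 25 | 56 |
| Largest $h$ in (iii) | 2 | 6 | 14 | 30 | 62 |

The proof starts from a known fact: a non-zero table whose $k$-way margins vanish has at least $2^k$ positive entries (Kahle, 2010; see also Frankl and Pach, 1983). Two further difficulties arise here. The $d$ observed rays cost no hidden node, and $d$ may be arbitrarily large. In addition, one ray contains infinitely many points, so counting points does not bound the number of rays.

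The examples attaining the bounds have many algebraic relations among their weights. Without such relations the required order does not grow with $h$.

**Theorem 3.3.** *If $X$ has generic edge weights, then the law of $X_O$ is determined within $\mathcal M(\infty)$ by its margins of order at most three.*

Three cannot be replaced by two in this statement. To see this, multiply the $i$-th coordinates in (1.2) and (1.3) by $c_i$, where $\log c_1,\log c_2,\log c_3$ are rationally independent.

## 4. Regular variation of the observed vector

In this section assume, as in KDK, that $\mathbb P(Z_u>z)\sim\kappa_uz^{-2}$ as $z\to\infty$, with $\kappa_u>0$. Then $X_O$ is regularly varying with angular measure
$$
H=\sum_{u\in V}\kappa_u\|a_u\|^2\,\delta_{a_u/\|a_u\|}, \tag{4.1}
$$
where $\|\cdot\|$ is the Euclidean norm (Einmahl, Krajina and Segers, 2012, Section 6; KDK, Appendix C).

Thus $H$ has exactly $d+h^*$ atoms, and for generic weights it determines the core. Replacing the innovations by Fréchet variables with the same tails shows that the results of Section 3 also hold for these angular measures in place of laws. All these conclusions persist under noise that leaves $H$ unchanged.

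For $h=0$, Corollary 3.2 can be made explicit. For $i,j\in O$ define
$$
\Sigma_{ij}=\int\omega_i\omega_j\,\mathrm dH(\omega),\qquad \Gamma_{ij}=\int\omega_i^{1/2}\omega_j^{3/2}\,\mathrm dH(\omega).
$$
Both integrands are homogeneous of degree two in $(\omega_i,\omega_j)$, so both entries depend only on the angular measure of $(X_i,X_j)$. The first is the usual extremal dependence measure.

**Algorithm 1.** Set $K=O$. While $K\neq\emptyset$:

1. Choose $j\in K$ such that $\Gamma_{ij}^2=\Sigma_{ij}\Sigma_{jj}$ for all $i\in K$. If there is none, stop.
2. Put $z_i=\Sigma_{ij}/\Sigma_{jj}^{1/2}$ for $i\in K$.
3. For $i,r\in K$, subtract $z_iz_r$ from $\Sigma_{ir}$ and $z_i^{1/2}z_r^{3/2}$ from $\Gamma_{ir}$. Remove $j$ from $K$.

Following KDK, call $(i,j)$ a *max-weighted pair* if $\mathrm{An}(i)\cap\mathrm{An}(j)$ is non-empty and each of its nodes has a max-weighted path to $i$ through $j$.

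**Theorem 4.1.**

(i) *Distinct observed nodes form a max-weighted pair $(i,j)$ if and only if $\Gamma_{ij}^2=\Sigma_{ij}\Sigma_{jj}>0$.*

(ii) *The vector $X_O$ is an RMLM if and only if Algorithm 1 reaches $K=\emptyset$. The outcome does not depend on the choices made in step 1.*

Part (i) needs neither the side condition nor the tuning constants in Theorem 3.12 of KDK. Part (ii) decides the question for the entire vector from pairwise quantities, in $O(d^3)$ operations.

## 5. Estimation

We return to arbitrary innovations and take $n\ge2$ independent copies of $X_O$. Gissibl, Klüppelberg and Lauritzen (2021) use the atoms of ratios to learn a fully observed model. These atoms also reveal the rays of hidden nodes.

**Algorithm 2.**

1. In each observation $x$, link $i\ne j$ if the value of $x_i/x_j$ recurs in another observation. Call the connected components the *blocks* of $x$.
2. Start with $\widehat{\mathcal R}=\emptyset$, and visit all pairs $(x,S)$ of an observation and one of its blocks in order of decreasing $|S|$.
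3. At each visit, check whether some ray in $\widehat{\mathcal R}$ contains a point $y\le x$ with $y_S=x_S$. If not, add the ray of the vector that equals $x$ on $S$ and zero elsewhere.

**Theorem 5.1.** *There is a constant $p>0$, depending only on the model, such that*
$$
\mathbb P(\widehat{\mathcal R}\neq\mathcal R)\le (d+h^*)(1+np)(1-p)^{n-1}.
$$

Outside this exceptional event we therefore recover exactly the number $h^*$, the ancestral relations within $O$ and, for generic weights, the core.

## 6. Conclusions

Hidden nodes that cannot be eliminated from an RMLM can be counted from the observed law. For almost all weights they can also be placed in a sparsest representing DAG. The margins needed have order about $\log_2h$ in the worst case, with the exact thresholds in Theorem 3.1, and order three suffices for almost all weights.

Algorithm 2 relies on exact ties and so applies to noise-free data. With noise, the atoms of (4.1) must be estimated instead, for instance by clustering (Janßen and Wan, 2020; Deng, Tang and Bai, 2024). We have not studied the resulting error rates, or the sampling behaviour of Algorithm 1.

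## References

Asenova, S. and Segers, J. (2022). Max-linear graphical models with heavy-tailed factors on trees of transitive tournaments. arXiv:2209.14938.

Berkolaiko, G., Duffield, N., Ettehad, M. and Manousakis, K. (2018). Graph reconstruction from path correlation data. arXiv:1804.04574.

Bücher, A. and Krali, M. (2026). Causal and conditional tail coefficients: asymptotics, inference and graph recovery. arXiv:2611.18225.

Dai, H., Albrecht, I., Spirtes, P. and Zhang, K. (2026). Distributional equivalence in linear non-Gaussian latent-variable cyclic causal models: characterization and learning. arXiv:2603.04780.

Deng, S., Tang, H. and Bai, S. (2024). On estimation and order selection for multivariate extremes via clustering. arXiv:2406.14535.

Einmahl, J.H.J., Krajina, A. and Segers, J. (2012). An M-estimator for tail dependence in arbitrary dimensions. *Ann. Statist.* **40** 1764–1793.

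Engelke, S., Ivanovs, J. and Strokorb, K. (2022). Graphical models for infinite measures with applications to extremes. arXiv:2211.15769.

Frankl, P. and Pach, J. (1983). On the number of sets in a null $t$-design. *European J. Combin.* **4** 21–23.

Gissibl, N. and Klüppelberg, C. (2018). Max-linear models on directed acyclic graphs. *Bernoulli* **24** 2693–2720.

Gissibl, N., Klüppelberg, C. and Lauritzen, S. (2021). Identifiability and estimation of recursive max-linear models. *Scand. J. Stat.* **48** 188–211.

Gnecco, N., Meinshausen, N., Peters, J. and Engelke, S. (2021). Causal discovery in heavy-tailed models. *Ann. Statist.* **49** 1755–1778.

Hoyer, P.O., Shimizu, S., Kerminen, A.J. and Palviainen, M. (2008). Estimation of causal effects using linear non-Gaussian causal models with hidden variables. *Internat. J. Approx. Reason.* **49** 362–378.

Janßen, A. and Wan, P. (2020). $k$-means clustering of extremes. *Electron. J. Stat.* **14** 1211–1233.

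Kahle, T. (2010). Neighborliness of marginal polytopes. *Beitr. Algebra Geom.* **51** 45–56.

Klüppelberg, C. and Krali, M. (2021). Estimating an extreme Bayesian network via scalings. *J. Multivariate Anal.* **181** 104672.

Krali, M., Davison, A.C. and Klüppelberg, C. (2023). Heavy-tailed max-linear structural equation models in networks with hidden nodes. arXiv:2306.15356.

## Appendix A. Proofs of Section 2

An *orthant of order $m\ge1$* is a set $\{x:x_i>c_i\text{ for all }i\in I\}$, where $|I|=m$ and all $c_i>0$. It *involves* the coordinates in $I$.

**Proof of Lemma 2.1.** The distribution function of $Z_u$ is continuous, positive and strictly increasing on $(0,\infty)$. Hence $\lambda_u$ is finite away from zero and has support $(0,\infty)$, which proves (ii).

For $x\in(0,\infty]^O$, the event $X_O\le x$ means that $Z_ua_u\le x$ for every $u$. Independence gives
$$
\mathbb P(X_O\le x)=\exp\{-\mu([0,x]^c)\}.
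$$
Thus $\mu_I$ determines the law of $X_I$. Conversely, by inclusion–exclusion this law determines $\mu_I$ on orthants. The orthants have finite mass and form a $\pi$-system generating the Borel sets of $\mathbb R_+^I\setminus\{0\}$. Countably many of them cover this space, so (i) follows.

By (1.4), $a_{iu}/a_{ju}\ge a_{ij}$ whenever $a_{ju}>0$, with equality for $u=j$. These ratios can be read from the support of $\mu_{\{i,j\}}$, which proves (iii). ∎

**Proof of Theorem 2.2.** Clearly (b) implies (a). By Lemma 2.1 every representation has the same set $\mathcal R$. It therefore has at least $|\mathcal R|$ nodes, so (a) implies (c).

Assume (c). Choose $W$ with $O\subseteq W\subseteq V$ containing exactly one node for each ray. Write $a_u=t_ua_{w(u)}$ with $w(u)\in W$, and put
$$
Z_w^*=\bigvee_{u:\,w(u)=w}t_uZ_u,\qquad w\in W.
$$
These variables are independent and atom-free with support $\mathbb R_+$, and
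$$
X_i=\bigvee_{w\in W}a_{iw}Z_w^*,\qquad i\in O. \tag{A.1}
$$
On $W$, draw an edge $w\to i$ of weight $a_{iw}$ whenever $i\in O\cap\mathrm{de}(w)$. This graph is acyclic and its hidden nodes are sources. By (1.4), its largest path weight from $w$ to $i\in O$ is $a_{iw}$. Hence (A.1) proves (b).

Weighted DAGs with different sets of rays generate disjoint families by Lemma 2.1. If the sets agree, take an exponent measure arising from one DAG and divide its restriction to each ray equally among the nodes of the other DAG that have this ray. This amounts to taking positive powers of rescaled distribution functions, so it defines admissible innovations. They yield the same exponent measure and hence the same law. ∎

For the rest of this appendix the weights are generic. For $i,j\in O\cap\mathrm{De}(w)$, let $f_w(i,j)$ be the last common node of $p_{wi}$ and $p_{wj}$. In particular $f_w(i,i)=i$.

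**Lemma A.1.**

(i) *If $i,j\in O\cap\mathrm{De}(w)\cap\mathrm{De}(w')$ and $a_{iw}/a_{jw}=a_{iw'}/a_{jw'}$, then $f_w(i,j)=f_{w'}(i,j)$.*

(ii) *For each fork $u$ there are $i,j\in O\cap\mathrm{De}(u)$, possibly equal, such that the cone*
$$
C_u=\{x:x_j>0,\ x_i/x_j=a_{iu}/a_{ju}\}
$$
*contains $a_w$ only if $w\in\mathrm{An}(u)$.*

(iii) *The map $u\mapsto[a_u]$ is a bijection from the forks to $\mathcal R$.*

*Proof.* (i) Put $f=f_w(i,j)$ and $f'=f_{w'}(i,j)$. Express $\log(a_{iw}/a_{jw})$ in terms of the logarithms of the edge weights. The edges with coefficient $+1$ are exactly those of $p_{fi}$. By genericity, $p_{fi}$ and $p_{f'i}$ have the same edges. Both end at $i$, so $f=f'$.

(ii) Since $u$ is a fork, we can choose $i,j$ with $f_u(i,j)=u$. If $a_w\in C_u$, then (i) gives $f_w(i,j)=u$, so $w\in\mathrm{An}(u)$.

(iii) If forks $u$ and $w$ have the same ray, then $w\in\mathrm{An}(u)$ and $u\in\mathrm{An}(w)$ by (ii), so $u=w$. If $w$ is not a fork, it is hidden and has a single child $u$ in $T_w$. Then $a_w=a_{uw}a_u$, and repeating this step leads to a fork with the same ray. ∎

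**Proof of Theorem 2.5.** (i) By Lemma A.1(iii) the core has $h^*$ hidden nodes, and we may take the forks as $W$ in (A.1). It remains to show that the largest weight of a core path from $w$ to $i\in O$ is $a_{iw}$.

By (1.4) it is at most $a_{iw}$. For $i\in\mathrm{de}(w)$, let $u$ be the first junction of $T_w$ after $w$ on $p_{wi}$. Then $w\to u$ is a core edge and $a_{iw}=a_{iu}a_{uw}$. Induction in reverse causal order gives a core path of weight $a_{iw}$.

(ii) Lemma 2.1(iii) identifies the vectors $a_j$, $j\in O$. Choose a vector on each remaining ray. After rescaling, the chosen vectors are the $a_u$ of the hidden forks. The conclusions of Lemma A.1 are unaffected by rescaling.

Fix a fork $w$ and coordinates $i,j$ at which $a_w$ is positive, and put $f=f_w(i,j)$. Consider the points $x$ on the rays of $\mathcal R$ with
$$
x_i=a_{iw},\qquad x_j=a_{jw}. \tag{A.2}
$$
One of them is $a_{fw}a_f$. If $x=ta_{w'}$ is any such point, then $f$ lies on $p_{w'i}$ by Lemma A.1(i). By (1.4), $x\ge ta_{fw'}a_f$, with equality in coordinate $i$. That equality forces $ta_{fw'}=a_{fw}$. Hence $a_{fw}a_f$ is the coordinatewise least point satisfying (A.2), and $\mathcal R$ determines both $f_w(i,j)$ and $a_{fw}$.

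The values of $f_w$ are precisely the junctions of $T_w$. The observed nodes at or below a junction $f$ form the set
$$
L_w(f)=\{i:f_w(i,j)=f\text{ for some }j\}.
$$
A junction $g$ lies strictly below $f$ if and only if $L_w(g)\subsetneq L_w(f)$. We thus recover the first junctions after $w$, that is, the core edges leaving $w$, together with their weights.

Conversely, the core determines $\mathcal R$ by the proof of (i). The last assertion of (ii) now follows from Theorem 2.2.

(iii) Let $\mathcal L$ be the $\mathbb Q$-linear span of the numbers $\log(v_i/v_j)$, where $[v]\in\mathcal R$ and $v_i,v_j>0$. This space is the same for all representations.

Take a representation with $h$ hidden nodes and $e$ edges. Rescale its hidden nodes in reverse causal order so that one outgoing edge of each has weight one. The logarithms of the other $e-h$ weights span a space containing $\mathcal L$, so
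$$
\dim\mathcal L\le e-h. \tag{A.3}
$$

Next, the logarithms of the $e^*$ core weights, as given in Definition 2.4, are rationally independent. Each core edge $w\to u$ stands for the path $p_{wu}$, and different core edges give paths with different first edges. In a non-trivial rational relation, select a core edge with non-zero coefficient whose starting node is earliest in a causal order. The first edge of its path lies on no other path in the relation. This contradicts genericity.

For each fork $u$ choose $i(u)\in O\cap\mathrm{De}(u)$, with $i(u)=u$ if $u\in O$. Put $\beta_u=\log a_{i(u),u}$, which is zero for $u\in O$. Given a core edge $w\to u$ and $i\in L_w(u)$,
$$
\log a_{uw}=\log a_{iw}-\log a_{iu}\in\mathcal L+\beta_w-\beta_u .
$$
Therefore $e^*\le\dim\mathcal L+h^*$. With (A.3) this gives $e-e^*\ge h-h^*$, and $h\ge h^*$ by Theorem 2.2. ∎

## Appendix B. Proofs of Section 3

### B.1. Signed measures on rays

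Suppose that $P\ne P'$ have the same $k$-variate margins, where $k\ge2$. By Lemma 2.1(iii) they have the same vectors $a_j$, $j\in O$, and hence the same ancestral relations within $O$. By (1.4), their exponent measures $\mu$ and $\mu'$ are concentrated on
$$
Q=\{x\in\mathbb R_+^O:x\ge x_ja_j\text{ for all }j\in O\}.
$$
For $j\in O$ put
$$
Q_j=\{x\in Q:x_j>0,\ x_i=0\text{ for all }i\in O\cap\mathrm{an}(j)\}.
$$
The only observed ray in $Q_j$ is $[a_j]$.

A *ray measure* $\rho$ is a difference of two measures that are concentrated on finitely many rays and finite on sets bounded away from the origin. It is evaluated only on such sets. A ray is *positive* if some subset of it has positive mass, and *negative* if some subset has negative mass. A ray may be both. Each positive ray of a margin $\rho_I$ is the projection of a positive ray of $\rho$, and likewise for negative rays.

Let $n^+(\rho)$ and $n^-(\rho)$ count the positive and the negative rays that are not observed rays. Call $\rho$ *$\ell$-null* if $\rho_I=0$ whenever $1\le |I|\le\ell$. Our aim is to bound $n^\pm(\mu-\mu')$ from below.

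Part (i) of the first lemma is the classical bound quoted in Section 3, proved by reduction to binary tables as in Kahle (2010). Part (ii) shows that the signs of certain orthants are forced when the observed ray is needed to reach this bound.

**Lemma B.1.** *Let $\ell\ge1$. Let $\rho\ne0$ be a ray measure on $Q_j$ such that $\rho_{I\cup\{j\}}=0$ for all $I\subseteq O\setminus\{j\}$ with $|I|\le\ell-1$.*

(i) *The measure $\rho$ has at least $2^{\ell-1}$ positive rays, so $n^+(\rho)\ge2^{\ell-1}-1$.*

(ii) *If $n^+(\rho)<2^{\ell-1}$, then $(-1)^\ell\rho(U)\ge0$ for every orthant $U$ of order $\ell+1$ involving $j$. The inequality is strict for at least one such orthant.*

*Proof.* Listing coordinate $j$ first, write $a_j=(1,b)$, and write the rays charged by $\rho$ as $[(1,y)]$, $y\in S$. Then $y\ge b$ for all $y\in S$. The Radon–Nikodym theorem gives a $\sigma$-finite measure $\lambda$ on $(0,\infty)$ and signed measures $\tau_t$ on $S$ such that
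$$
\rho=\int\sum_{y\in S}\tau_t(y)\,\delta_{t(1,y)}\,\lambda(\mathrm dt).
$$
After setting $\tau_t=0$ on a $\lambda$-null set, we may assume two things for every $t$. First, $\tau_t(y)>0$ only if $[(1,y)]$ is positive. Second, the total mass of $\tau_t$ and all its ordinary margins of order at most $\ell-1$ vanish.

Suppose that the margins of $\tau_t$ on all proper subsets of $I$ vanish. Thresholds $(c_i)_{i\in I}$ divide the space into cells, indexed by $J=\{i\in I:y_i>c_i\}$. Two cells whose indices differ by one element have opposite masses. Hence
$$
\tau_t(\text{cell }J)=(-1)^{|I|-|J|}g,\qquad g=\tau_t(y_i>c_i\text{ for all }i\in I). \tag{B.1}
$$

(i) Choose $t$ with $\tau_t\neq0$, and a minimal set $I$ on which its margin is non-zero. Then $|I|\ge\ell$, and $g\ne0$ for some thresholds. By (B.1), $2^{|I|-1}$ cells have positive mass. Each supplies a different positive ray.

(ii) Let $|I|=\ell$, and suppose that $(-1)^\ell g<0$ for some $t$ and some thresholds. The cell $J=\emptyset$ then contains a point of $S$, and therefore contains $b$. The $2^{\ell-1}$ cells with $|J|$ odd have positive mass and do not contain $b$. This contradicts $n^+(\rho)<2^{\ell-1}$.

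Thus $(-1)^\ell g\ge0$ always. Using the thresholds $c_i/t$ and integrating over $t>c_j$ gives $(-1)^\ell\rho(U)\ge0$.

If equality always held, then $\rho$ would vanish on all orthants of order at most $\ell+1$ involving $j$. Hence $\rho_{I\cup\{j\}}=0$ for all $|I|\le\ell$. Part (i), with $\ell+1$ in place of $\ell$, would give $n^+(\rho)\ge2^\ell-1\ge2^{\ell-1}$, a contradiction. ∎

The next lemma allows us to count rays rather than points. An *$i$-neighbour* of $y$ is a point that differs from $y$ in coordinate $i$ and in no other.

**Lemma B.2.** *Let $S\subset\mathbb R_+^\ell$ be finite and non-empty. Suppose that each of its points has an $i$-neighbour in $S$ for every $i$. Then $S\setminus\{0\}$ meets at least $2^\ell-1$ rays.*

*Proof.* Every non-empty slice $S\cap\{y_i=c\}$ has the same property in dimension $\ell-1$. There are at least two such slices for each $i$, so $|S|\ge2^\ell$ by induction.

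We prove the lemma by induction on $\ell$, the case $\ell=1$ being clear. Let $\ell\ge2$. If some point has $y_i=0$, then the slice $\{y_i=0\}$ meets at least $2^{\ell-1}-1$ rays. A non-empty slice $\{y_i=c\}$ with $c>0$ has at least $2^{\ell-1}$ points, which lie on distinct further rays. This gives the claim.

Otherwise $S\subset(0,\infty)^\ell$. For each non-empty proper subset $J$ of $\{1,\dots,\ell\}$, let $S_J$ be the set of maximisers in $S$ of
$$
\phi_J(y)=\frac1{|J|}\sum_{i\in J}\log y_i-\frac1{\ell-|J|}\sum_{i\notin J}\log y_i .
$$
For $y\in S_J$, all $i$-neighbours in $S$ lie below $y$ if $i\in J$, and above $y$ if $i\notin J$. The $2^\ell-2$ sets $S_J$ are therefore disjoint. A maximiser of $\sum_iy_i$ has all its neighbours below it, so it belongs to none of them.

Since $\phi_J$ is constant on rays, a ray that meets $S_J$ meets $S$ only inside $S_J$. We obtain at least $2^\ell-1$ rays. ∎

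**Lemma B.3.** *Let $\ell\ge1$, and let $\rho\ne0$ be an $\ell$-null ray measure on $Q_j$. Then $n^+(\rho)\ge2^\ell-2$. If equality holds, then $n^-(\rho)\ge2^\ell-1$, and $(-1)^\ell\rho(U)>0$ for some orthant $U$ of order $\ell+1$.*

*Proof.* If $\rho_{I\cup\{j\}}=0$ for all $|I|\le\ell$, then Lemma B.1(i) gives $n^+(\rho)\ge2^\ell-1$, and we are done.

Otherwise choose $I\not\ni j$ with $|I|=\ell$ and $\eta=\rho_{I\cup\{j\}}\neq0$. Write the rays charged by $\eta$ as $[(1,y)]$, $y\in S\subset\mathbb R_+^I$, and call $y$ positive or negative if its ray is. Put $b=(a_{ij})_{i\in I}$. There are at most $n^+(\rho)$ positive points other than $b$, and at most $n^-(\rho)$ negative ones.

Deleting a coordinate $i\in I$ maps $\eta$ to zero and is injective on each of its rays. Every charged ray must therefore have the same projection as another charged ray. This says that $S$ satisfies the hypothesis of Lemma B.2. Hence $S\setminus\{0\}$ splits into at least $2^\ell-1$ classes of proportional points.

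Deleting coordinate $j$ also maps $\eta$ to zero. It maps $[(1,y)]$ injectively onto $[y]$ when $y\neq0$, so cancellation takes place within each class. Consequently every positive member of a class is accompanied by a *different* negative member, and conversely. In particular each class has a positive member and a negative member, and $n^+(\rho)\ge2^\ell-2$.

Suppose that equality holds. Then $b$ is the only positive member of some class, so $b$ is not negative. Every class thus has a negative member other than $b$, which gives $n^-(\rho)\ge2^\ell-1$.

Moreover, the restriction of $\eta$ to $[(1,b)]$ is a non-zero positive measure. Choose $\varepsilon>0$ such that every $y\in S\setminus\{b\}$ has $y_i>b_i+\varepsilon$ for some $i$. The sets
$$
\{x:x_j>c,\ x_i\le(b_i+\varepsilon)c\text{ for all }i\in I\},\qquad c\in\mathbb Q,\ c>0,
$$
cover $[(1,b)]$ and meet no other charged ray. One of them therefore has positive mass. Since the proper margins of $\eta$ vanish, reversing the inequality for one $i\in I$ changes the sign of the mass. Reversing all $\ell$ of them gives the required orthant. ∎

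**Proposition B.4.** *Let $\ell\ge0$, and let $\rho\neq0$ be an $\ell$-null ray measure on $Q$. Then:*

(i) *$n^+(\rho)\ge2^\ell-\ell-1$;*

(ii) *if $(-1)^\ell\rho(U)\ge0$ for all orthants $U$ of order $\ell+1$, then $n^-(\rho)\ge2^\ell-1$;*

(iii) *$\max\{n^+(\rho),n^-(\rho)\}\ge2^\ell-1$.*

*Proof.* We use induction on $\ell$. All three statements are trivial for $\ell=0$, so let $\ell\ge1$.

Let $j$ be the first observed node, in a causal order, for which the restriction $\rho'$ of $\rho$ to $\{x_j>0\}$ is non-zero. Then $\rho'$ is concentrated on $Q_j$, and $\rho''=\rho-\rho'$ is concentrated on $\{x_j=0\}$. Thus
$$
n^\pm(\rho)=n^\pm(\rho')+n^\pm(\rho'').
$$
For $|I|\le\ell-1$, the margin $\rho'_{I\cup\{j\}}$ is a restriction of $\rho_{I\cup\{j\}}=0$. So Lemma B.1 applies to $\rho'$, and both $\rho'$ and $\rho''$ are $(\ell-1)$-null.

If $\rho''=0$, then Lemma B.3 applied to $\rho$ gives (i) and (iii), and applied to $-\rho$ it gives (ii).

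Now assume $\rho''\ne0$. Lemma B.1(i) and the induction hypothesis give
$$
n^+(\rho)\ge(2^{\ell-1}-1)+(2^{\ell-1}-\ell)=2^\ell-\ell-1,
$$
which is (i).

For the other parts, we claim that $n^-(\rho)\ge2^\ell-1$ whenever
$$
(-1)^\ell\rho'(U)\ge0\quad\text{for all orthants $U$ of order $\ell+1$ involving $j$.} \tag{B.2}
$$
Under (B.2) we have $n^-(\rho')\ge2^{\ell-1}$, since otherwise Lemma B.1(ii) applied to $-\rho'$ would give an orthant violating (B.2).

Next let $U$ be an orthant of order $\ell$. If it involves $j$, then $\rho''(U)=0$. If it does not, then $\rho(U)=0$ gives
$$
(-1)^{\ell-1}\rho''(U)=(-1)^\ell\rho'(U)=\lim_{c\downarrow0}\,(-1)^\ell\rho'(U\cap\{x_j>c\})\ge0 .
$$
Part (ii) of the induction hypothesis yields $n^-(\rho'')\ge2^{\ell-1}-1$. Adding the two bounds proves the claim.

The hypothesis of (ii) implies (B.2), so (ii) follows.

For (iii), if $n^+(\rho')<2^{\ell-1}$, then (B.2) holds by Lemma B.1(ii) and the claim applies. If $n^-(\rho')<2^{\ell-1}$, argue in the same way with $-\rho$. In the remaining case both $n^\pm(\rho')$ are at least $2^{\ell-1}$, and (iii) for $\rho''$ completes the proof. ∎

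### B.2. Proofs of the identification results

**Proof of Theorem 3.1.** Suppose that $P$ and $P'$ exist. By Lemma 2.1, $\rho=\mu-\mu'$ is non-zero and $k$-null. Its positive rays belong to $P$ and its negative rays to $P'$. Hence $n^+(\rho)\le h\le h'$ and $n^-(\rho)\le h'$. Parts (i) and (iii) of Proposition B.4 give the two inequalities.

For the converse it suffices to attain both bounds simultaneously. Fix $J\subseteq O$ with $|J|=k+1$ and an admissible distribution function $F$. Both models below have unit weights and no edges between observed nodes.

- For $P$, take a hidden source with child set $S$ for each $S\subseteq J$ of odd size at least three. There are $2^k-k-1$ such sets. The innovations of the nodes in $J$ have distribution function $F^2$, and all others have $F$.
- For $P'$, take a hidden source with child set $S$ for each non-empty $S\subseteq J$ of even size. There are $2^k-1$ such sets. All innovations have distribution function $F$.

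Let $\lambda_S$ be the image under $z\mapsto z\mathbf 1_S$ of the measure with tail $-\log F$. Then
$$
\mu-\mu'=\sum_{\emptyset\ne S\subseteq J}(-1)^{|S|+1}\lambda_S\neq0 .
$$
Any $k$-variate margin omits some $j\in J$. In that margin $\lambda_{\{j\}}$ vanishes, and the terms for $S$ and $S\cup\{j\}$ cancel whenever $\emptyset\ne S\subseteq J\setminus\{j\}$. By Lemma 2.1, $P$ and $P'$ are different laws with the same $k$-variate margins. ∎

**Proof of Corollary 3.2.** Parts (i) and (iii) are the cases $h'=\infty$ and $h'=h$ of Theorem 3.1. Sufficiency in (ii) follows from (i).

If $h\ge2^k-k-1$, add the same $h-(2^k-k-1)$ hidden sources, with distinct new rays, to both models in the preceding proof. Their $k$-variate margins still agree. By Theorem 2.2, one now needs exactly $h$ hidden nodes and the other needs $h+k$. ∎

**Proof of Theorem 3.3.** List the forks $u_1,\dots,u_m$ in a causal order. By Lemma A.1(iii), $\mu=\mu^1+\dots+\mu^m$, where $\mu^s$ is concentrated on $[a_{u_s}]$. Let $\mu'$ be an exponent measure with the same margins of order at most three as $\mu$. We show by induction that
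$$
\nu^s=\mu'-\mu^1-\dots-\mu^{s-1}\ge0,\qquad s=1,\dots,m+1.
$$

This holds for $s=1$. Assume it for some $s\le m$, put $u=u_s$, and let $i,j$ be the coordinates defining $C_u$ in Lemma A.1(ii). The measure $\nu^s$ has the same margins of order at most three as $\mu^s+\dots+\mu^m$. By Lemma A.1(ii), the restriction of the latter to $C_u$ is $\mu^s$.

For each $r\in O$, the set
$$
C_u\cap\{x:x_r/x_j\ne a_{ru}/a_{ju}\}
$$
depends on at most three coordinates, so it is $\nu^s$-null. Since $\nu^s\ge0$, its restriction to $C_u$ is concentrated on $[a_u]$. Comparing the masses of $C_u\cap\{x_j>c\}$ for $c>0$ shows that this restriction equals $\mu^s$. Thus $\nu^{s+1}\ge0$.

Finally, $\mu'-\mu$ is non-negative and its univariate margins vanish, so $\mu'=\mu$. ∎

## Appendix C. Proofs of Sections 4 and 5

**Proof of Theorem 4.1.** On each ray of $\mathcal R$ choose the vector $v$ for which $\|v\|^2$ is the mass of the corresponding atom of $H$. Let $\mathcal V$ be the set of these vectors. Then
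$$
\Sigma_{ij}=\sum_{v\in\mathcal V}v_iv_j,\qquad \Gamma_{ij}=\sum_{v\in\mathcal V}(v_iv_j)^{1/2}v_j . \tag{C.1}
$$
By the Cauchy–Schwarz inequality, $\Gamma_{ij}^2\le\Sigma_{ij}\Sigma_{jj}$. Equality holds if and only if $v_i/v_j$ is constant over the vectors with $v_j>0$. KDK use the same equality case for a different pair of vectors.

(i) The stated condition says that $a_{iu}/a_{ju}$ is a positive constant over $u\in\mathrm{An}(j)$. Taking $u=j$ shows that the constant is $a_{ij}$. By (1.4), this is equivalent to $(i,j)$ being a max-weighted pair.

(ii) Let $\mathcal V_K$ be obtained from $\mathcal V$ by removing the vectors on $[a_j]$, $j\in O\setminus K$. We claim that at each stage all vectors in $\mathcal V_K$ vanish outside $K$, and that the current entries indexed by $K$ are the sums (C.1) over $\mathcal V_K$. This is true initially.

Suppose it is true at some stage. By the equality condition, $j\in K$ is eligible in step 1 exactly when all $v\in\mathcal V_K$ with $v_j>0$ are proportional. Equivalently, the vector $v$ on $[a_j]$ is the only one. In that case $z=v_K$, and step 3 removes precisely its contribution. This proves the claim.

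If the algorithm reaches $K=\emptyset$, then $\mathcal V_K$ is empty, so $|\mathcal R|=d$. Conversely, if $|\mathcal R|=d$, then at every stage a node of $K$ without ancestors in $K$ is eligible. Theorem 2.2 completes the proof. ∎

**Proof of Theorem 5.1.** We use (A.1). Let $\theta\in(0,1]$ be the smallest ratio of two positive entries of a single vector $a_w$, taken over $w\in W$. Say that $w$ *dominates* an observation if
$$
\theta\min_{i\in O:\,a_{iw}>0}a_{iw}Z_w^*>\max_{w'\in W\setminus\{w\}}\ \max_{i\in O}a_{iw'}Z^*_{w'} .
$$
The innovations are independent with full support, so each of these events has positive probability. Let $p$ be the smallest of these probabilities.

Let $G$ be the event that every $w\in W$ dominates at least two observations. A union bound gives
$$
\mathbb P(G^c)\le|W|\{(1-p)^n+np(1-p)^{n-1}\}\le(d+h^*)(1+np)(1-p)^{n-1}.
$$
It remains to show that $\widehat{\mathcal R}=\mathcal R$ almost surely on $G$.

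Almost surely, each maximum in (A.1) is attained by a unique $w$. For $w\ne w'$, the ratio $Z_w^*/Z_{w'}^*$ is atom-free and independent of the other observations. Hence coordinates attained by different nodes are almost surely never linked. On $G$, each ratio $a_{iw}/a_{jw}$ of positive entries occurs at least twice, so coordinates attained by the same node are always linked. The blocks are therefore exactly the sets of coordinates attained by a common node.

We now use downward induction on the block size $s$. Suppose that $\widehat{\mathcal R}\subseteq\mathcal R$, and that $\widehat{\mathcal R}$ contains all rays of $\mathcal R$ with more than $s$ positive coordinates.

A block $S$ of size $s$ attained by $w$ is contained in the support of $a_w$. If the inclusion is strict, then $y=Z_w^*a_w$ passes the check in step 3 and nothing is added. Otherwise the only ray that can be added is $[a_w]$. Thus no false ray is added.

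Conversely, let $a_w$ have support $S$ of size $s$, and let $x$ be an observation dominated by $w$. Then $S$ is a block of $x$, and $x_i<\theta\min_{r\in S}x_r$ for $i\notin S$. By the definition of $\theta$, any point $y\le x$ on a ray of $\mathcal R$ with $y_S=x_S$ vanishes outside $S$, and so lies on $[a_w]$. When $(x,S)$ is visited, $[a_w]$ is therefore either already present or is added. This completes the induction. ∎
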